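\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{The steady state diffusion equation of the FENE dumbbell model: necessary and sufficient conditions on the flow field for Maxwellian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciuperca and Palade proved that the steady FENE configurational equation has a unique normalized solution $\psi$, comparable to the Maxwellian $M=(1-|x|^2)^\delta$, when $\delta\ge8$ and the flow field $k$ is Lipschitz. We treat every $\delta>0$ and every dimension $n\ge2$, and we determine how large $k$ may be. All fields with $|k|\le g$ give a ratio $\psi/M$ that is positive and continuous up to the boundary if and only if $g$ lies in an explicit weighted Kato class. In the plane, they all give a ratio bounded above and below if and only if the Kato norm of $g$ is finite. For $n\ge3$ a finite norm is still necessary, but we show that it is not sufficient. We also bound the oscillation of $\log(\psi/M)$ linearly in the optimal Lorentz norm of $k$. For homogeneous flows this bound does not depend on the vorticity.
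\end{abstract}

\noindent Keywords: FENE dumbbell chains; Fokker--Planck--Smoluchowski equation; existence and uniqueness; Kato class; slow and fast flows.

\section{Introduction}

In the FENE model of a dilute polymer solution, a macromolecule is represented by two beads and a spring of bounded length \cite{bird}. After scaling, the connector vector ranges over the unit ball $\Omega\subset\R^n$. Its equilibrium density is proportional to
\[
M=m^\delta,\qquad m(x)=1-|x|^2,
\]
where $\delta>0$ measures the extensibility of the spring. In a steady flow the density $\psi$ solves
\begin{equation}\label{fp}
-\dv\Big[M\nabla\Big(\frac\psi M\Big)\Big]+\dv(k\psi)=0\quad\text{in }\Omega,\qquad\int_\Omega\psi\ud x=b>0,
\end{equation}
with no flux through $\partial\Omega$. A homogeneous flow corresponds to $k(x)=\mathbf Ax$, with $\mathbf A$ a multiple of the velocity gradient.

Ciuperca and Palade \cite{CP} considered $n=2,3$, $\delta\ge8$ and $k\in W^{1,\infty}$. By means of barriers and the Krein--Rutman theorem they obtained a unique non-negative solution, and showed that
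\begin{equation}\label{two}
c_1M\le\psi\le c_2M\qquad\text{for some }0<c_1\le c_2<\infty.
\end{equation}
Chupin \cite{Ch}, adapting the methods of \cite{DV}, proved existence and uniqueness for $\delta>1$ and bounded $k$, in general domains. Steady states in homogeneous flows are also studied in \cite{JLLO,ACM}. Dong and Phan \cite{DP} developed a weighted $W^{1,p}$ theory for operators with this type of degeneracy.

Much more is known about singular coefficients in the non-degenerate case. The Kato class was characterized for Schr\"odinger operators in \cite{AS}. Its analogue for drifts is a sufficient condition for Green function and heat kernel bounds \cite{CZ,BC,KS}. Sakellaris \cite{Sa} obtained scale invariant estimates for drifts in $L^{n,1}$. Integrability of densities under perturbations of the drift is studied in \cite{BKS}.

Here we identify the size condition on $k$ that governs \eqref{two}, for all $\delta>0$. Sufficiency for a locally small Kato norm follows the perturbation scheme of the works just quoted, carried out up to the degenerate boundary. The converse, and the treatment of large norms, need other arguments. For large norms the answer depends on the dimension. The positive result for $n=2$ starts from the logarithmic substitution behind the Bers--Vekua similarity principle \cite{Ve}. The counterexample for $n\ge3$ uses thin flux tubes, in the spirit of the concentrated Mikado fields of \cite{MS}.

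The plan is the following:
\begin{itemize}
\item Section \ref{main} fixes the notion of solution and states the theorems;
\item Section \ref{prel} contains the estimates and constructions on which they rest;
\item Section \ref{proof} completes the proofs.
\end{itemize}

\section{Functional framework. Presentation of the main results}\label{main}

Throughout, $n\ge2$, $\delta>0$, $N=n+\delta$, $\ud\mu=M\ud x$ on $\Omega$, and $u=\psi/M$. Integrals are over $\Omega$ unless stated otherwise, and $\osc$ is the essential oscillation. The constants $c,C$, and those implicit in $\asymp$, depend only on $n$ and $\delta$. Set
\[
\Delta_\mu\varphi=M^{-1}\dv(M\nabla\varphi),\qquad \D=\{\varphi\in W^{1,\infty}(\Omega):\ \Delta_\mu\varphi\in L^\infty(\Omega)\},
\]
and $H^1(\mu)=\{u\in H^1_{\rm loc}(\Omega):u,\nabla u\in L^2(\mu)\}$. The space $H^1_M$ of \cite{CP} is $M\cdot H^1(\mu)$.

\begin{definition}
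We call $\psi=Mu$, or $u$ itself, a \emph{solution} if $(1+|k|)u\in L^1(\mu)$ and
\begin{equation}\label{weak}
\int u\,(\Delta_\mu\varphi+k\cdot\nabla\varphi)\ud\mu=0\qquad\forall\varphi\in\D.
\end{equation}
A solution is \emph{comparable} if \eqref{two} holds almost everywhere.
\end{definition}

When $k\in L^2(\mu)$, this includes the weak solutions of \cite{CP}, namely the $u\in H^1(\mu)$ with
\begin{equation}\label{var}
\int(\nabla u-ku)\cdot\nabla\varphi\ud\mu=0\qquad\forall\varphi\in H^1(\mu).
\end{equation}
For a measurable function or field $g$ define
\[
\kappa(x,y)=\frac{|x-y|^{1-n}}{(m(x)+2|x-y|)^{\delta}},\qquad
\eta_g(r)=\sup_{x\in\overline\Omega}\int_{B(x,r)}\kappa(x,y)|g(y)|\ud\mu(y),
\]
and $\eta_g(0)=\lim_{r\downarrow0}\eta_g(r)$. The \emph{Kato class} is defined by $\eta_g(0)=0$, and the \emph{Kato norm} is $\eta_g(2)$. By a covering argument, $\eta_g(0)<\infty$ if and only if $\eta_g(2)<\infty$, and then $g\in L^1(\mu)$. Since $m(y)\le m(x)+2|x-y|$,
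\begin{equation}\label{flat}
\kappa(x,y)M(y)\le|x-y|^{1-n}.
\end{equation}
In particular the Kato class contains $L^p(\Omega)$ for all $p>n$.

\begin{theorem}[Existence and uniqueness]\label{T1}
There is $\eta_*=\eta_*(n,\delta)>0$ such that the following holds for every $b>0$.
\begin{itemize}
\item[(a)] If $\eta_k(0)<\eta_*$, there is exactly one solution with $\int\psi\ud x=b$, and it is comparable. If $\eta_k(0)=0$, then $\psi/M\in C(\overline\Omega)$.
\item[(b)] If $n=2$ and $\eta_k(2)<\infty$, there is exactly one solution with $\psi/M$ bounded and $\int\psi\ud x=b$. It is comparable, with $c_2/c_1$ bounded in terms of $\delta$ and $\eta_k(2)$ only.
\end{itemize}
If $k\in L^2(\mu)$, every solution with $\psi/M$ bounded lies in $H^1_M$ and satisfies \eqref{var}.
\end{theorem}

\begin{theorem}[Optimality]\label{T2}
Let $g\ge0$ be measurable.
\begin{itemize}
\item[(a)] If $\eta_g(0)>0$, some field with $|k|\le g$ has no comparable solution with $\psi/M\in C(\overline\Omega)$.
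\item[(b)] If $\eta_g(2)=\infty$, some field with $|k|\le g$ has no comparable solution.
\item[(c)] If $n\ge3$, there is a field $k$ with $\eta_k(2)<\infty$ that has no comparable solution.
\end{itemize}
\end{theorem}

Together these theorems give the two equivalences stated in the abstract. They also show that the threshold $\eta_*$ can be taken infinite, as far as \eqref{two} is concerned, exactly when $n=2$.

The last result concerns the constants in \eqref{two}. Let $f^*$ be the decreasing rearrangement of $|f|$ with respect to $\mu$, and let $\|f\|_{N,1}=\int_0^\infty t^{1/N-1}f^*(t)\ud t$.

\begin{theorem}[Size of the constants]\label{T3}
\begin{itemize}
\item[(a)] If $\|k\|_{N,1}<\infty$, then $\eta_k(0)=0$. If $f\in L^1(\mu)$ and $\|f\|_{N,1}=\infty$, some field with $k^*\le f^*$ has no comparable solution.
\item[(b)] Let $k,k_0\in L^2(\mu)$, with $\int k_0\cdot\nabla\varphi\ud\mu=0$ for all $\varphi\in H^1(\mu)$. Every comparable solution for the field $k$ satisfies
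\[
\osc\log(\psi/M)\le C\|k-k_0\|_{N,1}.
\]
\end{itemize}
\end{theorem}

Thus all $k\in L^p(\mu)$ are admissible if and only if $p>n+\delta$. For $k=\mathbf Ax$ we may take $k_0=\frac12(\mathbf A-\mathbf A^T)x$, so that \eqref{two} holds with
\[
c_2/c_1\le\exp\big(C|\mathbf A+\mathbf A^T|\big),
\]
whatever the vorticity. The linear growth of the exponent is attained: for $k=\lambda(x_1,-x_2,0,\dots,0)$ the ratio $\psi/M$ is a multiple of $e^{\lambda(x_1^2-x_2^2)/2}$.

\section{Preliminary results}\label{prel}

\subsection{Basic facts}

Write $V(x,r)=\mu(B(x,r))$. For $x,y\in\overline\Omega$ and $0<r\le2$,
\begin{equation}\label{vol}
V(x,r)\asymp r^n(m(x)+r)^\delta,\qquad \kappa(x,y)\asymp\frac{|x-y|}{V(x,|x-y|)}\asymp\kappa(y,x).
\end{equation}
Let $\chi_\varepsilon=\chi(m/\varepsilon)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Then $\int|\nabla\chi_\varepsilon|\ud\mu=O(\varepsilon^\delta)$. Also, Lipschitz functions are dense in $H^1(\mu)$, as one sees by dilating and mollifying. Hence
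\[
\int\nabla\varphi\cdot\nabla\zeta\ud\mu=-\int\zeta\,\Delta_\mu\varphi\ud\mu\qquad(\varphi\in\D,\ \zeta\in H^1(\mu)).
\]

Since $M^{1/\delta}$ is concave, $(\overline\Omega,|\cdot|,\mu)$ satisfies the curvature-dimension condition $CD(0,N)$ \cite{St}. Its Sobolev space is the Hilbert space $H^1(\mu)$, so it is an $RCD^*(0,N)$ space. We quote two properties of such spaces.

First, let $p_t$ be the symmetric, mass preserving heat kernel of the form $\int|\nabla f|^2\ud\mu$. By \cite[Theorem 1.1 and Corollary 1.1]{JLZ},
\begin{equation}\label{heat}
p_t(x,y)\ge\frac{c\,e^{-|x-y|^2/3t}}{V(y,\sqrt t)},\qquad
p_t(x,y)+\sqrt t\,|\nabla_yp_t(x,y)|\le\frac{C\,e^{-|x-y|^2/5t}}{V(y,\sqrt t)}.
\end{equation}
Second, the $L^1$ Poincar\'e inequality \cite{Ra}, together with \eqref{vol} and \cite[Theorem 5.1]{HK}, gives
\begin{equation}\label{sob}
\|f\|_{L^{N/(N-1)}(\mu)}\le C\|\nabla f\|_{L^1(\mu)}\qquad\text{if }f\in H^1(\mu),\ \ \mu(f\ne0)\le\tfrac12\mu(\Omega).
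\end{equation}

\begin{lemma}\label{Ltest}
If $k\in L^1(\mu)$ and $u$ is a bounded solution, then \eqref{weak} holds for all $\varphi\in C^2(\overline\Omega)$.
\end{lemma}

\begin{proof}
The function $\varphi_\varepsilon(y)=\chi_\varepsilon\varphi(y)+(1-\chi_\varepsilon)\varphi(y/|y|)$ belongs to $\D$. It differs from $\varphi$ only on $\{m<2\varepsilon\}$, a set of $\mu$-measure $O(\varepsilon^{1+\delta})$. There $\nabla\varphi_\varepsilon=O(1)$ and $\Delta_\mu\varphi_\varepsilon=O(1/\varepsilon)$. Since $\Delta_\mu\varphi\in L^1(\mu)$, we may let $\varepsilon\to0$.
\end{proof}

\subsection{Continuity and compactness properties of the resolvent}

For $0<s\le1$ put
\[
G_s(x,y)=s^{-2}\int_0^\infty e^{-t/s^2}p_t(x,y)\ud t,\qquad K_s(x,y)=\int_0^\infty e^{-t/s^2}\nabla_yp_t(x,y)\ud t,
\]
\[
R_sf(x)=\int G_s(x,y)f(y)\ud\mu(y),\qquad T_sF(x)=\int K_s(x,y)\cdot F(y)\ud\mu(y).
\]
Thus $R_s=(I-s^2\Delta_\mu)^{-1}$.

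\begin{lemma}\label{Lker}
If $|x-y|\le3s$, then $G_s(x,y)\ge c/V(y,s)$. For every $g\ge0$ and $x\in\Omega$,
\begin{equation}\label{ker}
\int\big(|K_s(x,y)|+|K_s(y,x)|+sG_s(x,y)\big)g(y)\ud\mu(y)\le C\eta_g(s).
\end{equation}
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{heat} for $s^2\le t\le2s^2$. Let $r=|x-y|$. By \eqref{heat}, with $t=\tau^2$,
\[
|K_s(x,y)|+sG_s(x,y)\le C\int_0^\infty\Big(1+\frac\tau s\Big)\frac{e^{-\tau^2/s^2-r^2/5\tau^2}}{V(y,\tau)}\ud\tau
\le Ce^{-cr/s}\int_0^\infty\frac{e^{-\tau^2/4-r^2/10\tau^2}}{V(y,\tau)}\ud\tau.
\]
The ratio $V(y,r)/V(y,\tau)$ is at most $C(r/\tau)^N$ for $\tau\le r$, at most $C(r/\tau)^n$ for $r\le\tau\le2$, and at most $Cr^n$ for $\tau\ge2$. As $n\ge2$, the last integral is at most $Cr/V(y,r)$. By \eqref{vol}, the kernel in \eqref{ker} is therefore at most $Ce^{-cr/s}\kappa(x,y)$.

The ball $B(x,s)$ contributes at most $C\eta_g(s)$. For $z\in\overline\Omega$ and $y\in B(z,s)\setminus B(x,s)$, \eqref{vol} gives $\kappa(x,y)\le Cs/V(z,s)\le C\kappa(z,y)$. So this set contributes at most $Ce^{-c|x-z|/s}\eta_g(s)$. Sum over a maximal $s$-separated set of points $z\in\overline\Omega$.
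\end{proof}

By \eqref{flat}, $\eta_1(s)\le Cs$. Hence $\|\nabla R_sf\|_\infty\le Cs^{-1}\|f\|_\infty$. It follows that $R_s$ is compact on $L^\infty$ and maps $L^\infty$ onto $\D$. By Fubini's theorem,
\begin{equation}\label{dual}
\int f\,T_sF\ud\mu=s^2\int F\cdot\nabla R_sf\ud\mu\qquad(f\in L^\infty,\ F\in L^1(\mu)).
\end{equation}
In particular $\int T_sF\ud\mu=0$. Taking $\varphi=R_sf$ shows that, for $u,F\in L^1(\mu)$ and any fixed $s$,
\begin{equation}\label{fix}
\int(u\Delta_\mu\varphi+F\cdot\nabla\varphi)\ud\mu=0\quad\forall\varphi\in\D
\qquad\Longleftrightarrow\qquad u=R_su+T_sF.
\end{equation}
If $f,F\in L^2(\mu)$, then \eqref{dual} also identifies $v=R_sf+T_sF$ with the unique $v\in H^1(\mu)$ such that
\begin{equation}\label{lax}
\int v\varphi\ud\mu+s^2\int(\nabla v-F)\cdot\nabla\varphi\ud\mu=\int f\varphi\ud\mu\qquad\forall\varphi\in H^1(\mu).
\end{equation}

Suppose that $\eta_k(0)<\infty$, and let $E=L^1((1+|k|)\ud\mu)$. By \eqref{ker}, $R_s$ is bounded on $E$. Moreover $v\mapsto T_s(kv)$ has norm at most $q_s=C(\eta_k(s)+s)$, both on $L^\infty$ and on $E$. By Lemma \ref{Lker} there is $c_*\in(0,1]$, depending only on $n$ and $\delta$, such that
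\begin{equation}\label{cstar}
R_s\mathbf 1_D\ge c_*\ \text{ on }B(z,2s)\cap\Omega\qquad\text{if }D\subset B(z,s),\ \ \mu(D)\ge\tfrac12V(z,s).
\end{equation}
We fix $\eta_*$ so small that $\eta_k(0)<\eta_*$ implies $q_s\le c_*/4$ for all small $s$. For such $k$ and $s$, a Neumann series defines
\[
S_s=\big(I-T_s(k\,\cdot)\big)^{-1}R_s .
\]
This operator is bounded on $E$, is compact on $L^\infty$, and preserves $\int\cdot\ud\mu$. It satisfies $\|S_s-R_s\|_{L^\infty\to L^\infty}\le c_*/3$. By \eqref{fix}, its fixed points in $E$ are exactly the solutions.

\subsection{Weak and strong maximum principles}

\begin{lemma}\label{Lmax}
Let $\eta_k(0)<\eta_*$ and let $s$ be small.
\begin{itemize}
\item[(i)] If $0\le f\in E$, then $S_sf\ge0$.
\item[(ii)] A non-negative, non-zero solution has a positive essential infimum.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose first that $k$ and $f$ are bounded. Then $v=S_sf$ satisfies \eqref{lax} with $F=kv$. As in \cite{DV}, test with a truncation, $\varphi=\min(v^-/\varepsilon,1)$. On $\{-\varepsilon<v<0\}$ we have $|\nabla v|^2-vk\cdot\nabla v\ge-\varepsilon^2|k|^2/4$. Therefore
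\[
\int v^-\varphi\ud\mu\le\tfrac14s^2\varepsilon\int|k|^2\ud\mu,
\]
and $\varepsilon\to0$ gives $v^-=0$.

For general $k$, put $k_j=k\mathbf 1_{\{|k|\le j\}}$. The operators $T_s(k_j\,\cdot)$ have norm at most $1/4$ on $E$ and converge strongly to $T_s(k\,\cdot)$. So their Neumann series converge strongly too, and positivity passes to the limit. Finally, $L^\infty$ is dense in $E$.

(ii) Choose $a>0$ such that $\{u\ge a\}$ has positive measure, and let $z\in\Omega$ be a density point of this set. For some small $s$, the set $D=\{u\ge a\}\cap B(z,s)$ is as in \eqref{cstar}. By (i),
\[
u=S_su\ge aS_s\mathbf 1_D\ge ac_*/2\quad\text{on }B(z,2s)\cap\Omega.
\]
We can repeat the argument, with the same $s$, at any $z'\in\overline\Omega$ with $|z'-z|\le s$. Finitely many repetitions cover $\Omega$.
\end{proof}

\subsection{A family of test fields}

\begin{lemma}\label{Lrad}
Let $k\in L^1(\mu)$, let $u$ be a bounded solution, and let $x\in\overline\Omega$. Let $h\in C_c^\infty(0,2r)$ satisfy $h\ge0$ and $\int|h'|\le2$. Put
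\[
X(y)=h(|x-y|)\,\kappa(x,y)\,\frac{x-y}{|x-y|}.
\]
Then $\big|\int u\,k\cdot X\ud\mu\big|\le C\osc_{B(x,2r)\cap\Omega}u$.
\end{lemma}

\begin{proof}
The field $X$ is the gradient of a smooth function of $t=|x-y|$. By Lemma \ref{Ltest}, $\int uk\cdot X\ud\mu=-\int u\dv(MX)\ud y$. A computation gives
\[
\dv(MX)=-M\kappa\Big[h'+\frac{\delta h}{t}\Big(\frac{(y-x)\cdot\nabla m(y)}{m(y)}-\frac{2t}{m(x)+2t}\Big)\Big].
\]
Since $m$ is concave,
\[
\frac{(y-x)\cdot\nabla m(y)}{m(y)}\le1-\frac{m(x)}{m(y)}\le\frac{2t}{m(x)+2t}.
\]
With \eqref{flat}, this gives $\dv(MX)\ge-|h'(t)|t^{1-n}$. So the negative part of $\dv(MX)$ has integral at most $C$. The integral of $\dv(MX)$ is zero, because $M$ vanishes on $\partial\Omega$. The claim follows.
\end{proof}

\subsection{An estimate in the plane without smallness}

\begin{proposition}\label{Pplane}
Let $n=2$ and $\Lambda=1+\eta_k(2)<\infty$. Every comparable solution satisfies $\osc\log u\le C_\Lambda$, where $C_\Lambda$ depends only on $\delta$ and $\Lambda$.
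\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and write $\nabla=\partial_1+i\partial_2$, also on complex functions. A dot denotes the Euclidean scalar product, and juxtaposition denotes the complex product. Let $\ell=\log M$, so that $\nabla\ell=-2\delta y/m$ and $\Delta\ell=-4\delta/m^2$. Put $Q_x=B(x,m(x)/4)$. Since $|1-\bar xy|\asymp m(x)+|x-y|$,
\begin{equation}\label{k2}
\kappa(x,y)M(y)\asymp\frac1{|x-y|}\ \text{ on }Q_x,\qquad
\kappa(x,y)M(y)\asymp\frac{M(y)}{|1-\bar xy|^{1+\delta}}\ \text{ on }\Omega\setminus Q_x.
\end{equation}

\medskip\noindent\textbf{Step 1} (A conjugate function). Extend $\psi$ and $W=\psi(k+\nabla\ell)$ by zero outside $\Omega$. By Lemma \ref{Ltest}, $\Delta\psi=\dv W$ in $\R^2$. The Cauchy transform
\[
\Phi(x)=\frac1{2\pi}\int\frac{W(y)}{x-y}\ud y
\]
satisfies $\nabla\Phi=W$, and hence $\Delta\operatorname{Re}\Phi=\Delta\psi$. It vanishes at infinity, so $\Phi=\psi+iw$ with $w$ real. Outside $\overline\Omega$ it is holomorphic and purely imaginary, hence zero.

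For $x\in\overline\Omega$ we have
\[
\int_{B(x,r)}\frac{M(|k|+1/m)}{|x-y|}\ud y\le C\Lambda(m(x)+r)^\delta.
\]
For $x$ outside $\overline\Omega$, the same integral is at most its value at $x/|x|$. Thus $\Phi$ is bounded, and it is continuous, with value $0$, at each point of $\partial\Omega$.

\medskip\noindent\textbf{Step 2} (The argument of $\Phi$ stays away from $\pm\pi/2$). Fix a real $t\ne0$. By Step 1 and \eqref{two}, $\Phi-it$ lies in the closed right half-plane and stays away from $0$. So $\Psi=\log(\Phi-it)-\log(-it)$ is bounded and vanishes outside $\Omega$. By mollification,
\[
\nabla\Psi=(k+\nabla\ell)\tau,\qquad\tau=\frac{\psi}{\Phi-it},\qquad|\tau|\le1,\quad\operatorname{Re}\tau\ge0.
\]
In Cauchy's formula for $\Psi$ we may subtract from the kernel the function $\bar x/(1-\bar xy)$, which is holomorphic in $y$ near $\overline\Omega$. For a.e.\ $x\in\Omega$ this gives
\[
\Psi(x)=\frac1{2\pi}\int\frac{m(x)\,k\tau}{(x-y)(1-\bar xy)}\ud y
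+\frac\delta\pi\int\frac{m(x)}{|1-\bar xy|^2}\Big(\frac1{m(y)}+\frac x{y-x}\Big)\tau\ud y.
\]
The term containing $1/m(y)$ has non-negative real part. The term containing $x/(y-x)$ is bounded by $C$.

In the first integral, $Q_x$ contributes at most $C\Lambda$, by \eqref{k2}. Outside $Q_x$ the kernel is at most
\[
\frac{Cm(x)}{|1-\bar xy|^2}\le C\int_{\partial\Omega}\frac{m(x)}{|1-\bar x\xi|^2}\,\kappa(\xi,y)M(y)\,|\mathrm d\xi|.
\]
To see this inequality, keep only an arc of length $m(y)$ nearest to $y$. On it, $\kappa(\xi,y)M(y)\asymp1/m(y)$ and $|1-\bar x\xi|\le C|1-\bar xy|$. The Poisson kernel has integral $2\pi$, so this region also contributes at most $C\Lambda$.

We have shown that $|\Phi(x)-it|\ge e^{-C\Lambda}|t|$ for a.e.\ $x$. This holds for all rational $t$ at once, and hence for $t=w(x)$. So $|w|\le e^{C\Lambda}\psi$. We can therefore write
\[
\Phi=Me^{\rho+i\theta},\qquad|\theta|\le\theta_0,\qquad\log u=\rho+\log\cos\theta,
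\]
where $\theta_0\in[1,\pi/2)$ depends only on $\delta$ and $\Lambda$. In particular $\rho$ is bounded. In the sense of distributions,
\begin{equation}\label{log}
\nabla(\rho+i\theta)+i\alpha(\theta)\nabla\ell=\tilde k,\qquad
\alpha(\theta)=e^{-i\theta}\sin\theta,\quad\tilde k=k\,e^{-i\theta}\cos\theta.
\end{equation}
For $\pm t>\theta_0$ we redefine $\alpha(t)=\alpha(\pm\theta_0)|t|/\theta_0$. Then, on all of $\R$,
\[
|\alpha'|\le1,\qquad|\alpha(t)-t|\le Ct^2,\qquad t\operatorname{Re}\alpha(t)\ge c_\Lambda t^2\quad\text{with }c_\Lambda>0.
\]

\medskip\noindent\textbf{Step 3} (Removing the local singularities). Fix $x\in\Omega$ and set
\[
\omega(y)=\Big(\frac{m(y)}{|1-\bar xy|}\Big)^{1+\delta},\qquad\gamma(y)=\int_{Q_y}\frac{|k(z)|}{|y-z|}\ud z.
\]
We have $|\nabla\omega|\le C\omega/m$ and $\omega/m\le C\kappa(x,\cdot)M$. By \eqref{k2}, $\gamma\le C\Lambda$. Both $m$ and $\omega$ vary by a bounded factor on each $Q_y$, so Fubini's theorem gives
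\begin{equation}\label{gam}
\int\gamma^2\frac\omega{m^2}\ud y\le C\Lambda\int|k|\frac\omega m\ud y\le C\Lambda^2.
\end{equation}
Let $\chi_0$ be smooth, equal to $1$ near $0$, and zero on $[1/8,\infty)$. Put
\[
\sigma(y)=\frac1{2\pi}\int\chi_0\Big(\frac{|y-z|}{m(z)}\Big)\frac{\tilde k(z)}{y-z}\ud z.
\]
Then $|\sigma|+m|\nabla\sigma-\tilde k|\le C\gamma$. Define real functions by $\varrho+i\vartheta=\rho+i\theta-\sigma$. Then $|\vartheta|\le C\Lambda$, and \eqref{log} becomes
\[
\nabla(\varrho+i\vartheta)+i\alpha(\vartheta)\nabla\ell=H,\qquad|H|\le C\gamma/m.
\]
By interior regularity for the Cauchy--Riemann operator, $\varrho,\vartheta\in H^1_{\rm loc}$. Pairing with $i\nabla\zeta$ eliminates $\varrho$:
\begin{equation}\label{ang}
\int\big(\nabla\vartheta+\alpha(\vartheta)\nabla\ell\big)\cdot\nabla\zeta\ud y=\int H\cdot i\nabla\zeta\ud y
\end{equation}
for all real, compactly supported $\zeta\in H^1$.

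\medskip\noindent\textbf{Step 4} (Energy estimates). For even $p\ge2$ let
\[
I_p=\int\vartheta^p\frac\omega{m^2}\ud y,\qquad J_p=\int\vartheta^{p-2}|\nabla\vartheta|^2\omega\ud y.
\]
By Caccioppoli's inequality for \eqref{ang}, $\int_{B(y,m(y)/8)}|\nabla\vartheta|^2\le C_\Lambda$ for every $y$. For fixed $x$ we have $\omega=O(m^{1+\delta})$, so $\int(|\nabla\vartheta|^2+m^{-2})\omega\ud y<\infty$. Using the cut-offs $\chi_\varepsilon$, we may therefore take $\zeta=\vartheta^{p-1}\omega$ in \eqref{ang} and integrate by parts without boundary terms.

\emph{Large $p$.} Let $\beta(t)=(p-1)\int_0^t\alpha(s)s^{p-2}\ud s$. Then $\operatorname{Re}\beta(t)\ge c_\Lambda t^p/2$ and $|t^{p-1}\alpha(t)-\beta(t)|\le t^p/p$. Since $\dv(i\nabla\ell)=0$,
\[
\int\alpha(\vartheta)\nabla\ell\cdot\nabla\zeta
=\int4\delta\operatorname{Re}\beta(\vartheta)\frac\omega{m^2}
+\int\big(\vartheta^{p-1}\alpha(\vartheta)-\beta(\vartheta)\big)\nabla\ell\cdot\nabla\omega
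\ge\Big(2\delta c_\Lambda-\frac Cp\Big)I_p.
\]
Also $\int\nabla\vartheta\cdot\nabla\zeta\ge(p-1)J_p-C\sqrt{I_pJ_p}\ge J_p-CI_p/p$ for $p\ge6$. By \eqref{gam}, the right side of \eqref{ang} is at most $C_{\Lambda,p}(I_p+J_p)^{1/2}$. Fixing $p\ge6$ large, in terms of $\delta$ and $\Lambda$, we get
\begin{equation}\label{Ip}
I_p\le C_\Lambda.
\end{equation}

\emph{The case $p=2$.} Put $a=\nabla\log m$ and $h=\nabla\log|1-\bar xy|$. Then
\[
a\cdot h=\frac1m\Big(\frac{1-|x|^2|y|^2}{|1-\bar xy|^2}-1\Big)\ge|h|^2-\frac1m.
\]
Since $\log|1-\bar xy|$ is harmonic in $y$, it follows that
\[
-\Delta\omega+\nabla\ell\cdot\nabla\omega=(1+\delta)\,\omega\Big[\frac4m+(2+\delta)a\cdot h-(1+\delta)|h|^2\Big]\ge-C\frac\omega m.
\]
As $\int\omega/m\le C$, we obtain
\[
\int(\nabla\vartheta+\vartheta\nabla\ell)\cdot\nabla(\vartheta\omega)
=J_2+\frac12\int\vartheta^2\big(-\Delta\omega+\nabla\ell\cdot\nabla\omega-\omega\Delta\ell\big)\ge J_2+2\delta I_2-C_\Lambda.
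\]
By \eqref{ang} and \eqref{gam}, the left side is at most $C(\Lambda^2+I_4)^{1/2}(I_2+J_2)^{1/2}$. Hence $I_2\le C_\Lambda+CI_4$. Now $I_4\le\varepsilon I_2+C_{\varepsilon,p}I_p$, so \eqref{Ip} gives $I_2\le C_\Lambda$. Since $|\theta-\vartheta|\le C\gamma$, we conclude that $\int\theta^2\omega/m^2\ud y\le C_\Lambda$, uniformly in $x$. By \eqref{k2} and the boundedness of $\theta$, with Fatou's lemma for $x\in\partial\Omega$,
\begin{equation}\label{th2}
\eta_{\theta^2/m}(2)\le C_\Lambda.
\end{equation}

\medskip\noindent\textbf{Step 5} (Conclusion). Equation \eqref{log} can be written as
\[
M\nabla\rho+i\nabla(M\theta)=MF,\qquad|F|\le|k|+C\theta^2/m.
\]
By \eqref{th2}, $\eta_F(2)\le C_\Lambda$. Pair this equation with $\chi_\varepsilon\nabla\varphi$, where $\varphi\in\D$. This is allowed because $\varphi\in W^{2,q}_{\rm loc}$ for all $q<\infty$. The terms containing $\nabla\chi_\varepsilon$ are $O(\varepsilon^\delta)$, and in the limit
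\[
\int(\rho\Delta_\mu\varphi+F\cdot\nabla\varphi)\ud\mu=0.
\]
By \eqref{fix} and \eqref{ker}, $\|\rho-R_1\rho\|_\infty\le C_\Lambda$. Since $G_1\ge c$ and $R_11=1$, we have $\osc R_1\rho\le(1-c)\osc\rho$. As $\rho$ is bounded, $\osc\rho\le C_\Lambda$. The same bound follows for $\log u=\rho+\log\cos\theta$.
\end{proof}

\subsection{Lowering the Kato norm in dimension three and higher}

Let $n\ge3$ and $\|k\|_*=\sup_{x\in\R^n}\int|x-y|^{1-n}|k(y)|\ud y$. Then $\eta_k(2)\le\|k\|_*\le C\|k\|_{L^{2n}(\Omega)}$. Let $B\subset B(0,1/2)$ be a ball. We call $(u,k)$ a \emph{$B$-pair} if $u\ge1$ is Lipschitz, $k$ is bounded, $u-1$ and $k$ have compact support in $B$, and $\dv(M(\nabla u-ku))=0$.

\begin{lemma}\label{Lamp}
There is $C_0=C_0(n)$ such that, for every $B$-pair $(u,k)$, there is a $B$-pair $(\tilde u,\tilde k)$ with
\[
\tilde u\ge u,\qquad\|\tilde k\|_*\le\tfrac12\|k\|_*+C_0.
\]
\end{lemma}

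\begin{proof}
The idea is to reroute the flux $\psi k$, where $\psi=Mu$, through thin tubes, and to multiply $u$ by a large number $L$ on them. In this proof $C$ depends only on $n$. We fix $L\ge3$ and let $s\to0$.

For each $i\le n$, tile $\R^n$ by boxes $\Pi$ with side $Ls$ in the direction $e_i$ and side $s$ in the other directions. Let $f_\Pi$ be the mean of $\psi k_i$ over $\Pi$, and discard the boxes with $f_\Pi=0$. Put $a_\Pi=|f_\Pi|/\min_\Pi\psi$. These numbers are bounded uniformly in $s$. Summing over the boxes of direction $i$,
\begin{equation}\label{avg}
\sum f_\Pi\mathbf 1_\Pi/\psi\to k_i,\qquad\sum a_\Pi\mathbf 1_\Pi\to|k_i|\qquad\text{in }L^{2n}.
\end{equation}
Define $r=r_\Pi$ by
\[
Lr^{n-2}=a_\Pi s^{n-1}.
\]
Then $r/s\to0$, uniformly in $\Pi$. Use coordinates $(t,z)\in\R\times\R^{n-1}$ in which $\Pi=\{0<t<Ls,\ |z|_\infty<s/2\}$. Let $D_\Pi=\Pi\cap\{|z|_\infty<r/2\}$ be the tube, and let $D'_\Pi$ be its $r$-neighbourhood. Set
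\[
\zeta(t)=\min\Big(1,\frac ts,L-\frac ts\Big),\qquad
Z(z)=\frac z{n-1}\Big[\Big(\frac s{\max(r,2|z|_\infty)}\Big)^{n-1}-1\Big].
\]
Then $\dv Z=(s/r)^{n-1}\mathbf 1_{\{|z|_\infty<r/2\}}-1$. The function $\zeta$ vanishes on the ends of $\Pi$, and $Z$ vanishes on its sides. Hence the bounded field
\[
Y_\Pi=f_\Pi\big(\zeta\,(\dv Z)\,e_i-\zeta'Z\big)\mathbf 1_\Pi
\]
is divergence free in $\R^n$. Using the boxes of all directions, define
\[
Y=\sum_\Pi Y_\Pi,\qquad U=\log L\ \max_\Pi\Big(1-\frac{\operatorname{dist}(\cdot,D_\Pi)}{r_\Pi}\Big)^+,
\]
\[
\tilde u=ue^U,\qquad\tilde k=\nabla U+(1-e^{-U})\nabla\log u+e^{-U}(k+Y/\psi).
\]
Then $M(\tilde k\tilde u-\nabla\tilde u)=M(ku-\nabla u)+Y$. So, for small $s$, $(\tilde u,\tilde k)$ is a $B$-pair with $\tilde u\ge u$.

The measure of $\{U>0\}$ tends to $0$. On $D_\Pi$ we have $e^{-U}a_\Pi(s/r)^{n-1}=1/r$. With \eqref{avg}, this gives
\[
|\tilde k|\le\varepsilon_s+\sum_\Pi h_\Pi,\qquad
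h_\Pi=\frac{2\log L}r\mathbf 1_{D'_\Pi}+a_\Pi\big(1-\zeta+|\zeta'||Z|\big)\mathbf 1_\Pi,
\]
where $\varepsilon_s\to0$ in $L^{2n}$. Since $|Z|\le Cs^{n-1}\max(r,|z|)^{2-n}$,
\begin{equation}\label{mass}
\int h_\Pi\ud y\le C(\log L)\,r^{n-2}Ls+Ca_\Pi s^n\le C\frac{\log L}L\,a_\Pi|\Pi|.
\end{equation}
Because $n\ge3$, integrating first along the axis gives $\|\mathbf 1_{D'_\Pi}\|_*\le Cr$ and $\|\mathbf 1_\Pi\|_*\le Cs$. The second term of $h_\Pi$ is at most $Ca_\Pi(s/r)^{n-2}=CL/s$. Hence $\|h_\Pi\|_*\le CL$.

Fix $x$. At most $CL^{n-1}$ boxes satisfy $\operatorname{dist}(x,\Pi)\le2\operatorname{diam}\Pi$. They contribute at most $CL^n$ to the potential of $\tilde k$ at $x$. For every other box, $|x-y|$ varies by a bounded factor on $\Pi\cup D'_\Pi$, so we can use \eqref{mass} and \eqref{avg}. Altogether
\[
\|\tilde k\|_*\le C\frac{\log L}L\|k\|_*+CL^n+o(1).
\]
Choose $L$ with $C(\log L)/L\le1/2$, and then choose $s$ small.
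\end{proof}

\section{Proof of the main results}\label{proof}

\subsection{Proof of Theorem \ref{T1}}

\textbf{Step 1} (Existence). Let $\eta_k(0)<\eta_*$ and let $s$ be small. The operator $S_s$ is compact on $L^\infty$ and preserves integrals, so $I-S_s$ is not onto. By the Fredholm alternative there is a bounded solution $u_0\ne0$.

Let $u$ be any solution. By Lemma \ref{Lmax}(i), $|u|\le S_s|u|$. The two sides have the same integral, so they are equal. Hence $u^+$ and $u^-$ are solutions. By Lemma \ref{Lmax}(ii), either $u=0$, or one of $u$, $-u$ has a positive essential infimum. In particular, a multiple of $u_0$ is a comparable solution of mass $b$.

\medskip\noindent\textbf{Step 2} (Uniqueness and regularity). The difference of two solutions of mass $b$ has zero integral, so it vanishes by Step 1. By \eqref{fix} and \eqref{ker},
\[
\|u-R_su\|_\infty\le C\eta_k(s)\|u\|_\infty,
\]
and $R_su$ is Lipschitz. So $u\in C(\overline\Omega)$ if $\eta_k(0)=0$. This proves (a). The last assertion of the theorem follows from \eqref{fix} and \eqref{lax}, with $f=u$ and $F=ku$.

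\medskip\noindent\textbf{Step 3} (The plane). Let $n=2$ and $\eta_k(2)<\infty$. By (a), each field $k_j=k\mathbf 1_{\{|k|\le j\}}$ has a comparable solution $u_j$ of mass $b$. By Proposition \ref{Pplane}, the $u_j$ are bounded above and below uniformly in $j$. Since $k_j\to k$ in $L^1(\mu)$, a weak-$*$ limit point $u_0$ is a comparable solution of mass $b$.

Let $u$ be any bounded solution, and let $\lambda=\operatorname{ess\,inf}(u/u_0)$. For $\varepsilon>0$, the function $u-(\lambda-\varepsilon)u_0$ is a comparable solution with essential infimum $O(\varepsilon)$. By Proposition \ref{Pplane}, its essential supremum is $O(\varepsilon)$ too. Hence $u=\lambda u_0$, and (b) follows. \qed

\subsection{Proof of Theorem \ref{T2}}

\textbf{Step 1} (Parts (a) and (b)). Let $\eta_g(0)\in(0,\infty]$ and $a_j=\min(j,\eta_g(0)/2)$. Starting from $k^0=0$, we construct bounded fields $k^j$ with $|k^j|\le g$, and test fields $X_j$.

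Given a small $r_j\le2^{-j}$, choose $x_j\in\overline\Omega$ with $\int_{B(x_j,r_j)}\kappa(x_j,\cdot)g\ud\mu>a_j$. By truncation we find a bounded function $0\le g_j\le g$, supported in an annulus $0<\varepsilon_j\le|y-x_j|\le r_j$, such that
\[
\int\kappa(x_j,\cdot)g_j\ud\mu=a_j.
\]
Let $X_j$ be the field of Lemma \ref{Lrad} for $x_j$ and $r_j$, with $h=1$ on $[\varepsilon_j,r_j]$. Define
\[
k^j=g_j\frac{x_j-y}{|x_j-y|}\ \text{ on }B(x_j,2r_j),\qquad k^j=k^{j-1}\ \text{ elsewhere}.
\]
Since $\kappa(x_j,\cdot)\ge cr_j^{1-n}$ on $B(x_j,r_j)$,
\[
\|k^j-k^{j-1}\|_{L^1(\mu)}\le Cjr_j^{n-1}+Cr_j^n\|k^{j-1}\|_\infty.
\]
We take $r_j$ so small that the right side is at most $2^{-j}/(1+\sum_{i<j}\|X_i\|_\infty)$. Then $k^j$ converges in $L^1(\mu)$ to a field $k$ with $|k|\le g$, and $\int|k-k^j||X_j|\ud\mu\le2^{-j}$.

Suppose that $u$ is a solution for $k$ with $0<c_1\le u\le c_2$. Since $k^j\cdot X_j=\kappa(x_j,\cdot)g_j$, Lemma \ref{Lrad} gives
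\[
c_1a_j-c_22^{-j}\le C\osc_{B(x_j,2r_j)\cap\Omega}u\qquad\text{for all }j.
\]
This is impossible if $u\in C(\overline\Omega)$, which proves (a). If $\eta_g(2)=\infty$, then $a_j=j$ and it is impossible for any bounded $u$. This proves (b).

\medskip\noindent\textbf{Step 2} (Part (c)). For $j\ge1$ let $B_j=B(4^{-j}e_1,16^{-j})$. Choose $0\le v\in C_c^\infty(B_j)$ with $\max v\ge j$. Then $(e^v,\nabla v)$ is a $B_j$-pair. Applying Lemma \ref{Lamp} finitely many times, we obtain a $B_j$-pair $(u_j,k_j)$ with
\[
\max u_j\ge e^j,\qquad\|k_j\|_*\le3C_0.
\]
Put $k=\sum_jk_j$. Evaluating the potential of $k_j$ at the centre of $B_j$ gives $\int|k_j|\ud y\le3C_0\,16^{-j(n-1)}$. Each point lies within distance $4^{-j}/4$ of $B_j$ for at most one $j$. Hence
\[
\eta_k(2)\le\|k\|_*\le3C_0+C\sum_j4^{-j(n-1)}<\infty.
\]

Suppose that $u$ is a solution for $k$ with $0<c_1\le u\le c_2$. Near the closed doubled ball $\overline{2B_j}$, the field $k=k_j$ is bounded. There $\Delta(Mu)$ is the divergence of a bounded field, so $u\in W^{1,q}(2B_j)$ for all $q<\infty$. The quotient $h=u/u_j$ satisfies
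\[
\dv(Mu_j\nabla h)+M(\nabla u_j-k_ju_j)\cdot\nabla h=0\quad\text{in }2B_j,
\]
and $h=u\ge c_1$ on $\partial(2B_j)$. This equation is uniformly elliptic, has bounded coefficients, and has no zero order term. The weak maximum principle \cite[Theorem 8.1]{GT} gives $h\ge c_1$. So $c_2\ge c_1e^j$ for every $j$, a contradiction. \qed

\subsection{Proof of Theorem \ref{T3}}

\textbf{Step 1} (Part (a)). By \eqref{vol},
\[
\kappa(x,y)\le CV(x,|x-y|)^{1/N-1},
\]
and the two sides are comparable when $x\in\partial\Omega$. The map $y\mapsto V(x,|x-y|)$ carries $\mu$ to Lebesgue measure on $(0,\mu(\Omega))$. The Hardy--Littlewood inequality therefore gives
\[
\eta_k(r)\le C\int_0^{Cr^n}t^{1/N-1}k^*(t)\ud t,
\]
which tends to $0$ with $r$ if $\|k\|_{N,1}<\infty$.

Conversely, let $\|f\|_{N,1}=\infty$. Fix $\xi\in\partial\Omega$ and put $g(y)=f^*(V(\xi,|\xi-y|))$. Then $g^*=f^*$ and $\eta_g(2)=\infty$, so Theorem \ref{T2}(b) applies.

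\medskip\noindent\textbf{Step 2} (Part (b)). We use level sets, as in Talenti's method \cite{Ta}. Let $v=\log u$ and $f=|k-k_0|$. Taking $\varphi=-1/\max(u,e^t)$ in \eqref{var} gives
\[
\int_{\{v>t\}}|\nabla v|^2\ud\mu=\int_{\{v>t\}}k\cdot\nabla v\ud\mu.
\]
Since $\int k_0\cdot\nabla(v-t)^+\ud\mu=0$, we may replace $k$ by $k-k_0$. Hence
\[
\int_{\{v>t\}}|\nabla v|^2\ud\mu\le\int_{\{v>t\}}f^2\ud\mu.
\]
For $j\ge1$ let $s_j=2^{-j}\mu(\Omega)$ and $t_j=\inf\{t:\mu(v>t)\le s_j\}$. Then $t_1$ is a median of $v$, and $t_j\uparrow\operatorname{ess\,sup}v$. Applying \eqref{sob} to $\min((v-t_j)^+,t_{j+1}-t_j)$, we get
\[
(t_{j+1}-t_j)\,s_{j+1}^{1-1/N}\le Cs_j^{1/2}\Big(\int_0^{s_j}(f^*)^2\Big)^{1/2}\le Cs_j^{1/2}\sum_{i>j}s_i^{1/2}f^*(s_i).
\]
Since $N>2$, summing over $j$ gives
\[
\operatorname{ess\,sup}v-t_1\le C\sum_is_i^{1/N}f^*(s_i)\le C\|f\|_{N,1}.
\]
The same argument on the sets $\{v<t\}$, started from the same median, bounds $t_1-\operatorname{ess\,inf}v$. \qed

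\section{Final comments}

Neither the extensibility parameter nor the smoothness of the flow field is an obstacle to \eqref{two}. Among conditions on the size of $k$, the Kato class is the exact one for a positive continuous ratio $\psi/M$ in every dimension. A finite Kato norm is the exact one for a ratio bounded above and below in the plane. An individual field may be larger and still have a comparable solution, through cancellation: $\psi=M$ is a solution for every field $k_0$ as in Theorem \ref{T3}(b).

Two points are not settled here. For $n\ge3$ we have shown that the best threshold $\eta_*$ is positive and finite, but we have not computed it, nor described the admissible majorants beyond it. For $n=2$ and $\eta_k(0)\ge\eta_*$, uniqueness is proved only among solutions with $\psi/M$ bounded.

\end{document}
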